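\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}

\title[Twisted cohomology of Prym representations]{A Short Proof of Zhong's Theorem on the Twisted Cohomology of Prym Representations}
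\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short topological proof of Zhong's computation of the cohomology of the level-$\ell$ mapping class group with coefficients in tensor powers of the Prym representation, in the same range of genera. A diffeomorphism group acts on powers of the covering surface with finitely many orbits, and a fixed point on the boundary takes the place of Hodge theory. We also deduce that symplectic Prym representations are infinitesimally rigid in genus at least $41$, including for abelian covers that are branched at the punctures.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Sigma_{g,p}^b$ be an oriented surface of genus $g$ with $p$ punctures and $b$ boundary components. Its mapping class group $\Mod(S)=\Mod_{g,p}^b$ fixes each puncture and fixes the boundary pointwise. For $\ell\ge2$, the kernel of its action on $H_1(S;\Z/\ell)$ is the level-$\ell$ subgroup $\Mod_{g,p}^b(\ell)$. Lifting mapping classes to finite abelian covers of $S$ produces the Prym representations of Looijenga \cite{LooPrym}. Throughout, $g\ge 2$ and $p+b\ge1$.

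Zhong \cite{Zhong} computed, for large $g$, the cohomology of $\Mod_{g,p}^b(\ell)$ with coefficients in any tensor power of the Prym representation. Our purpose is to give a much shorter proof of this computation, which is Theorem \ref{B} below. Like Zhong's proof, it starts from the theorems of Looijenga and Putman on cohomology with \emph{trivial} coefficients. Beyond these it needs only Gysin sequences and the Serre spectral sequence. We keep the lettering of \cite{Zhong}, so the application comes first.

\subsection{Rigidity}
Let $\tS\to S$ be a connected regular cover with finite abelian deck group $A$. Let $\widehat S$ be the closed surface obtained by capping off $\tS$, and let $V=H^1(\widehat S;\R)$. Write $\Mod(S,A)$ for the group of mapping classes having a lift that commutes with $A$. Such lifts act on $V$ through the centralizer $\mathrm{Sp}(V)^A$; this is the \textbf{symplectic Prym representation}. Two lifts differ by an element of $A$, so the adjoint action of $\Mod(S,A)$ on $\mathfrak g_A=\mathfrak{sp}(V)^A$ involves no choices.

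\begin{mainthm}\label{A}
If $g\ge41$, then $H^1(\Mod(S,A);\mathfrak g_A)=0$ for every such cover. That is, the symplectic Prym representation is infinitesimally rigid.
\end{mainthm}

This is \cite[Theorem A]{Zhong}. The reduction in \cite[\S6]{Zhong} dominates $\widehat S$ by a homology cover of $\Sigma_g$, so it applies when $\widehat S\to\Sigma_g$ is unbranched. To include branched covers we prove a small extension of Putman's theorem, Proposition \ref{fine}. It is not needed for Theorem \ref{B}.

\subsection{The twisted cohomology}
Put $\Gamma=\Mod_{g,p}^b(\ell)$ and $\D=H_1(\Sigma_g;\Z/\ell)$. Until Section \ref{rigidity}, $\tS$ denotes the $\D$-cover of $S$ defined by $\pi_1(S)\to H_1(\Sigma_g;\Z/\ell)$. Each element of $\Gamma$ has a unique lift that fixes the punctures and boundary of $\tS$ (Lemma \ref{lift}). The resulting $\Gamma$-module
\[\fH=\fH_{g,p}^b(\ell;\Q)=H^1(\tS;\Q)\]
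is the \textbf{Prym representation}.

A \textbf{$\D$-weighted partition} $P$ of $\{1,\dots,r\}$ is a partition into blocks, together with elements $d_{ij}\in\D$, for $i,j$ in a common block, such that $d_{ij}d_{jh}=d_{ih}$. (We write $\D$ multiplicatively. In \cite{Zhong} a block $\{i_1<\dots<i_m\}$ carries the equivalent datum $(d_{i_2i_1},\dots,d_{i_mi_1})$.) Let $|P|$ be the number of blocks. Define graded vector spaces $A'_r(\ell)\subset A_r(\ell)$ by
\[
A_r(\ell)=\bigoplus_P\Q[v_I:I\in P]\,a_P,\qquad
A'_r(\ell)=\bigoplus_P\Big(\prod_{\{i\}\in P}v_{\{i\}}\Big)\Q[v_I:I\in P]\,a_P,
\]
where $P$ runs over the $\D$-weighted partitions, $\deg v_I=2$, and $\deg a_P=2(r-|P|)$.

The symmetric group $\fS_r$ acts on these spaces by relabelling. It acts on $\fH^{\otimes r}=H^r(\tS^r;\Q)$ by permuting the factors, with the Koszul sign for classes of degree one.

\begin{mainthm}[{Zhong \cite[Theorem B]{Zhong}}]\label{B}
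For every $r\ge1$ there is a graded $\fS_r$-equivariant map of $H^\bullet(\Gamma;\Q)$-modules
\[\Psi\colon H^\bullet(\Gamma;\Q)\otimes A'_r(\ell)\longrightarrow H^{\bullet-r}(\Gamma;\fH^{\otimes r})\]
that is an isomorphism in each degree $k$ with $g\ge2k^2+7k+2$.
\end{mainthm}

\subsection{Historical remarks}
For the full mapping class group of a closed surface, with coefficients in $H^1(\Sigma_g)^{\otimes r}$, the corresponding result is due to Looijenga \cite{Loo}. He stratified the fibre powers of the universal curve by diagonals and applied Deligne's degeneration theorem. Kawazumi \cite{Kaw} treated surfaces with boundary; see also Randal-Williams \cite[Appendix B]{RW} and Kupers--Randal-Williams \cite{KRW}. Putman \cite{Put} determined the stable rational cohomology of $\Gamma$ and the case $r=1$ of Theorem \ref{B}.

Zhong adapted Looijenga's method to level structures, using a partial compactification of $\mathcal M_{g,r+1}(\ell)$ whose fibres over $\mathcal M_{g,1}(\ell)$ are powers of the \emph{closed} cover. Deligne's theorem and mixed Hodge theory then give the cohomology with coefficients in tensor powers of $H^1$ of the closed cover. A double induction over mixed tensor products passes to $\fH^{\otimes r}$ for $\Sigma_{g,1}$. Finally, Putman's twisted theorems on partial level subgroups are used to reach all $\Sigma_{g,p}^b$.

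\subsection{An example}
Take $r=k=2$ and $g\ge24$. Theorem \ref{B} says that $(\fH^{\otimes2})^\Gamma$ has a basis indexed by $d\in\D$. In our construction the basis vectors are the classes of the graphs $\{y_1=dy_2\}\subset\tS\times\tS$. There are $\ell^{2g}$ of them, so the answer depends on $g$. The transposition exchanges $d$ and $d^{-1}$ and therefore has positive trace. This shows that the Koszul sign, which is explicit in \cite[Corollary 3.3]{Loo}, cannot be dropped from the statement.

\subsection{Proof ideas}
We use powers of the non-closed surface $\tS$ itself. Let $G$ be the group of diffeomorphisms that represent elements of $\Gamma$. There are three steps.
\begin{enumerate}
\item The $G$-orbits in the interior of $\tS^r$ are indexed by weighted partitions, and their stabilizers are again level-$\ell$ groups. This gives $H_G^\bullet(\tS^r)\cong H^\bullet(\Gamma)\otimes A_r(\ell)$ in the stated range.
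\item If $b\ge1$, then $G$ fixes a point of $\tS$. Since $H^2(\tS)=0$, it follows formally that $H^{\bullet-r}(\Gamma;\fH^{\otimes r})$ is the quotient of $H_G^\bullet(\tS^r)$ by the classes pulled back from $r-1$ factors. The monomials that survive are those of $A'_r(\ell)$.
\item The five lemma gives the case $b=0$.
\end{enumerate}

The induction in step (1) is that of \cite[Theorem 2.3]{Loo} and \cite[\S4]{Zhong}, carried out here for a different space. It is an equivariantly perfect stratification in the sense of Atiyah--Bott \cite{AB}. Dividing by pullbacks goes back to \cite[Corollary 2.7]{Loo}. Splitting by a boundary point is familiar from the case without a cover \cite{Kaw,KRW}, and K\"unneth projectors on fibre powers are used in \cite{PTY}. The Gysin sequence of step (3) also appears in \cite{Kaw,Zhong}.

Our contribution is the choice of the non-closed fibre, which lets these tools prove Theorem \ref{B} directly. No compactification, Hodge theory, product relations among the $a_P$, mixed tensor products, or twisted stability theorems are needed, and $\ell=2$ is not a special case.

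\medskip\noindent\textbf{Outline.} Section \ref{prelim} states the results we quote. Section \ref{powers} is step (1), and Section \ref{twisted} contains steps (2) and (3). Section \ref{rigidity} proves Theorem \ref{A}.

\section{Preliminaries}\label{prelim}

Cohomology has rational coefficients unless others are shown.

\subsection{Stable cohomology}
Let $e_i\in H^2(\Mod_{g,p}^b)$ be the Euler class of the tangent plane at the $i$-th puncture. The following two theorems hold for all $p,b\ge0$.

\begin{thm}[{Looijenga \cite[Proposition 2.1]{Loo}}]\label{looijenga}
The map $H^\bullet(\Mod_g)[e_1,\dots,e_p]\to H^\bullet(\Mod_{g,p}^b)$ is an isomorphism in degrees at most $g/2-1$.
\end{thm}

\begin{thm}[{Putman \cite[Theorem A]{Put}}]\label{putman}
The restriction map $H^k(\Mod_{g,p}^b)\to H^k(\Mod_{g,p}^b(\ell))$ is an isomorphism if $g\ge2k^2+7k+2$.
\end{thm}

Applying both theorems with $p$ and with $p+\nu$ punctures gives the form we use.

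\begin{cor}\label{input}
If $g\ge2k^2+7k+2$ and $\nu\ge0$, then the map
\[H^\bullet(\Gamma)[e_{p+1},\dots,e_{p+\nu}]\longrightarrow H^\bullet(\Mod_{g,p+\nu}^b(\ell))\]
is an isomorphism in degrees at most $k$.
\end{cor}

\subsection{Level structures and lifts}
The next lemma is a form of the level-$\ell$ Birman exact sequence of \cite[\S2]{Put}.

\begin{lem}\label{lift}
Let $Q\subset\Sigma_g$ be finite and nonempty, and let $f$ be an orientation-preserving diffeomorphism of $\Sigma_g$ fixing $Q$ pointwise. Then $f$ acts trivially on $H_1(\Sigma_g\setminus Q;\Z/\ell)$ if and only if it has a lift to the $\D$-cover of $\Sigma_g$ that commutes with $\D$ and fixes every point over $Q$. Such a lift is unique.
\end{lem}

\begin{proof}
By duality, the first condition says that $f$ acts trivially on $H_1(\Sigma_g,Q;\Z/\ell)$. This group is generated by its subgroup $\D$ and by arcs $\alpha_q$ from a fixed $q_0\in Q$ to the other points $q\in Q$. The lifts of $f$ commute with $\D$ exactly when $f$ acts trivially on $\D$. In that case a unique lift fixes the fibre over $q_0$, and it translates the fibre over $q$ by $[f(\alpha_q)-\alpha_q]\in\D$.
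\end{proof}

Regard $S$ as $\Sigma_g$ with $p$ points and $b$ open discs removed. Let $G$ be the group of diffeomorphisms of $\Sigma_g$ that fix these points, are the identity near the closed discs, and represent elements of $\Gamma$. Apply Lemma \ref{lift} with $Q$ consisting of the punctures and the centres of the discs. We obtain an action of $G$ on $\tS$ that commutes with $\D$ and fixes $\partial\tS$ pointwise.

\subsection{Equivariant cohomology}
For a $G$-space $X$ write $H_G^\bullet(X)=H^\bullet(EG\times_GX)$. The components of $G$ are contractible \cite{EE,ES}, so $BG$ is a $K(\Gamma,1)$. Hence $H_G^\bullet(X)$ is an $H^\bullet(\Gamma)$-module, and the Serre spectral sequence takes the form
\begin{equation}\label{serre}
E_2^{s,t}=H^s(\Gamma;H^t(X))\Longrightarrow H_G^{s+t}(X).
\end{equation}

Suppose $G$ acts smoothly on a manifold $U$, and $\iota\colon Z\to U$ is a closed invariant submanifold of codimension $c$ with invariantly oriented normal bundle. The Thom isomorphism, applied fibrewise over $BG$, gives the Thom--Gysin sequence
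\begin{equation}\label{thom}
\cdots\to H_G^{j-c}(Z)\xrightarrow{\ \iota_!\ }H_G^j(U)\to H_G^j(U\setminus Z)\to H_G^{j-c+1}(Z)\to\cdots.
\end{equation}
The map $\iota_!$ commutes with restriction to invariant open sets and to subgroups, and with pullback along a projection $U\times U'\to U$.

\section{Cohomology of Powers of the Cover}\label{powers}

Let $Y$ be the interior of $\tS$. For a weighted partition $P$, put
\[Z_P=\{y\in Y^r: y_i=d_{ij}y_j\text{ whenever $i,j$ lie in a common block}\}.\]
Choosing one coordinate from each block identifies $Z_P$ with $Y^{|P|}$. So $\iota_P\colon Z_P\to Y^r$ is a closed invariant submanifold of codimension $2(r-|P|)$, with an orientation that does not depend on the choice.

The coordinates in a block $I$ have a common image $x_I\in S$. Let $v_I\in H_G^2(Z_P)$ be the Euler class of the plane bundle $T_{x_I}S$. Define a graded map of $H^\bullet(\Gamma)$-modules
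\[\Theta_r\colon H^\bullet(\Gamma)\otimes A_r(\ell)\to H_G^\bullet(Y^r),\qquad
\Big(\prod_Iv_I^{n_I}\Big)a_P\longmapsto(\iota_P)_!\Big(\prod_Iv_I^{n_I}\Big).\]
It is $\fS_r$-equivariant, since permuting the coordinates permutes the $Z_P$ and the $v_I$ and preserves all orientations.

Let $O_P\subset Z_P$ be the open subset on which the points $x_I$ are distinct. Since $\D$ acts freely, $Y^r$ is the disjoint union of the $O_P$. Moreover, $Z_P\setminus O_P$ is a union of sets $O_{P'}$ with $|P'|<|P|$.

\begin{lem}\label{orbit}
The set $O_P$ is a single $G$-orbit. If $g\ge2k^2+7k+2$, then the map $H^\bullet(\Gamma)[v_I:I\in P]\to H_G^\bullet(O_P)$ is an isomorphism in degrees at most $k$.
\end{lem}

\begin{proof}
Let $\nu=|P|$. Identify $O_P$ with the space of tuples $(y_1,\dots,y_\nu)\in Y^\nu$ whose images $x_1,\dots,x_\nu\in S$ are distinct. It is connected, being the complement of submanifolds of codimension two in $Y^\nu$. By isotopy extension, $G$ acts transitively on it and the orbit map is a fibre bundle. Thus $EG\times_GO_P\simeq BK$, where $K$ is the stabilizer of a tuple.

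An element of $G$ lies in $K$ exactly when its lift fixes the fibres over $x_1,\dots,x_\nu$. By Lemma \ref{lift}, with these points added to $Q$, the group $K$ is the analogue of $G$ for the surface $S\setminus\{x_1,\dots,x_\nu\}$. So $BK$ is a classifying space for $\Mod_{g,p+\nu}^b(\ell)$. The $v_I$ restrict to the Euler classes at the new punctures, and Corollary \ref{input} applies.
\end{proof}

\begin{prop}\label{basis}
If $g\ge2k^2+7k+2$, then $\Theta_r$ is an isomorphism in degrees at most $k$.
\end{prop}

\begin{proof}
List the weighted partitions as $P_1,\dots,P_N$, with $|P_1|\ge\dots\ge|P_N|$. The set $U_j=O_{P_1}\cup\dots\cup O_{P_j}$ is open, and $Z_{P_j}\cap U_j=O_{P_j}$. Let $c$ be the codimension of $O_{P_j}$, and put $L_j=H^\bullet(\Gamma)[v_I:I\in P_j]\,a_{P_j}$. The classes $\Theta_r(L_j)$ vanish on $U_{j-1}$, which misses $Z_{P_j}$. So $\Theta_r$ and restriction give a commutative diagram
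\[\begin{CD}
L_j@>>>\bigoplus_{i\le j}L_i@>>>\bigoplus_{i<j}L_i\\
@VVV@VVV@VVV\\
H_G^{\bullet-c}(O_{P_j})@>{\iota_!}>>H_G^\bullet(U_j)@>>>H_G^\bullet(U_{j-1}).
\end{CD}\]
The top row is short exact, and the bottom row is part of \eqref{thom}.

We show by induction on $j$, starting from $U_0=\emptyset$, that the middle vertical map is an isomorphism in degrees at most $k$. In these degrees the left vertical map is an isomorphism by Lemma \ref{orbit}, and the right one is an isomorphism by induction. Hence $H_G^\bullet(U_j)\to H_G^\bullet(U_{j-1})$ is onto in these degrees, so the bottom row is short exact there too. The five lemma completes the induction, and $U_N=Y^r$.
\end{proof}

\section{Twisted Cohomology of the Level-$\ell$ Mapping Class Group}\label{twisted}

\subsection{The top row}
Let $X$ be a connected non-closed surface of finite type on which $G$ acts. Since $H^2(X)=0$, the highest row of \eqref{serre} for $X^r$ is $t=r$, and $H^r(X^r)=H^1(X)^{\otimes r}$. So there is an edge map
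\[\epsilon\colon H_G^\bullet(X^r)\longrightarrow H^{\bullet-r}(\Gamma;H^1(X)^{\otimes r}).\]
It is $H^\bullet(\Gamma)$-linear and $\fS_r$-equivariant. Let $\pr_i\colon X^r\to X^{r-1}$ omit the $i$-th coordinate.

\begin{lem}\label{edge}
If $G$ fixes a point of $X$, then $\epsilon$ is surjective and its kernel is $\sum_{i=1}^r\im(\pr_i^*)$.
\end{lem}

\begin{proof}
Let $s_i\colon X^r\to X^r$ replace the $i$-th coordinate by the fixed point. The $s_i$ are commuting equivariant idempotents. Hence $\Pi=\prod_i(1-s_i^*)$ acts as an idempotent on $H_G^\bullet(X^r)$ and on the spectral sequence. On $H^\bullet(X^r)=(\Q\oplus H^1(X))^{\otimes r}$ it is the projection to degree $r$. So $\Pi$ is the identity on the top row and zero on all other rows.

Since $\Pi$ commutes with the differentials, no nonzero differential leaves the top row. Thus $\epsilon$ is surjective.

We have $\epsilon\Pi=\epsilon$, so $\ker\Pi\subset\ker\epsilon$. Conversely, $\ker\epsilon$ has a finite filtration whose quotients are the lower rows of $E_\infty$. On $\ker\epsilon$ the idempotent $\Pi$ is therefore nilpotent, hence zero. This gives $\ker\epsilon=\ker\Pi=\sum_i\im(s_i^*)$. Finally, $s_i$ is $\pr_i$ followed by a section of $\pr_i$, so $\im(s_i^*)=\im(\pr_i^*)$.
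\end{proof}

\subsection{Proof of Theorem \ref{B}}
The inclusion $Y\subset\tS$ is equivariant and is a homotopy equivalence, so $H_G^\bullet(Y^r)=H_G^\bullet(\tS^r)$. Define $\Psi$ to be the restriction of $\epsilon\circ\Theta_r$ to $H^\bullet(\Gamma)\otimes A'_r(\ell)$. It is graded, $H^\bullet(\Gamma)$-linear and $\fS_r$-equivariant, because $\epsilon$ and $\Theta_r$ are. Assume $g\ge2k^2+7k+2$. We show that $\Psi$ is an isomorphism in degrees at most $k$.

\medskip\noindent\textbf{Case 1: $b\ge1$.} Any point of $\partial\tS$ is fixed by $G$, so Lemma \ref{edge} applies to $X=\tS$. Under $\Theta_{r-1}$ and $\Theta_r$, the map $\pr_i^*$ sends a monomial to the same monomial with a new singleton block $\{i\}$, whose variable has exponent zero. Now apply Proposition \ref{basis} for $r-1$ and $r$. In degrees at most $k$, the map $\epsilon\circ\Theta_r$ is onto, and its kernel is spanned over $H^\bullet(\Gamma)$ by the monomials having a singleton block with exponent zero. The remaining monomials are precisely the basis of $A'_r(\ell)$.

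\medskip\noindent\textbf{Case 2: $b=0$.} Remove a disc around one puncture to obtain $S'=\Sigma_{g,p-1}^1\subset S$, with corresponding $\Gamma'$, $G'\subset G$, $Y'\subset Y$ and $\Psi'$. The inclusion $S'\subset S$ is a homotopy equivalence. So the two Prym representations agree, and capping the boundary \cite[Proposition 3.19]{FM} gives a central extension
\[1\to\Z\to\Gamma'\xrightarrow{\ \pi\ }\Gamma\to1.\]
Both $\Theta_r$ and $\epsilon$ commute with restriction to $G'$ and to $(Y')^r$. Hence $\Psi'(1\otimes m)=\pi^*\Psi(1\otimes m)$ for all $m\in A'_r(\ell)$.

Write $\Psi\colon M^\bullet\to T^\bullet$ and $\Psi'\colon M'^\bullet\to T'^\bullet$ for the two graded maps. Take the Gysin sequence of the extension with coefficients in $\Q$ and tensor it with $A'_r(\ell)$. Take also the Gysin sequence with coefficients in $\fH^{\otimes r}$. The maps in these sequences commute with cup product by the classes $\Psi(1\otimes m)$, which come from $\Gamma$. We obtain a commutative diagram with exact rows:
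\[\begin{CD}
M'^{j-1}@>>>M^{j-2}@>>>M^j@>>>M'^j@>>>M^{j-1}\\
@VV{\Psi'}V@VV{\Psi}V@VV{\Psi}V@VV{\Psi'}V@VV{\Psi}V\\
T'^{j-1}@>>>T^{j-2}@>>>T^j@>>>T'^j@>>>T^{j-1}.
\end{CD}\]
For $j\le k$, both maps $\Psi'$ are isomorphisms by Case 1. All terms vanish in negative degrees. By the five lemma and induction on $j$, the map $\Psi$ is an isomorphism in every degree $j\le k$.\qed

\section{Infinitesimal Rigidity}\label{rigidity}

\subsection{A finer level structure}
To allow monodromy around the boundary, we need a smaller level subgroup. Let $S=\Sigma_g^b$ with $b\ge1$. A mapping class $f$ has a variation
\[\var_f\colon H_1(S,\partial S;\Z/\ell)\to H_1(S;\Z/\ell),\qquad [c]\mapsto[f(c)-c].\]
Let $\Gamma^\circ(S)$ be the group of $f$ with $\var_f=0$. It is the kernel of the action on $H_1(S,Q;\Z/\ell)$, where $Q$ has one point on each boundary component, so it is normal of finite index. If $S_1\subset S$ is a subsurface, then extension by the identity carries $\Gamma^\circ(S_1)$ into $\Gamma^\circ(S)$.

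We use the ordered arc complex $\mathcal O$ of nonseparating systems of arcs joining two chosen boundary components of $S$ \cite[Definition 2.1]{Wahl}. By \cite[Propositions 2.2 and 2.8]{Wahl}, it has the following properties.
\begin{itemize}
\item It is $(g-2)$-connected.
\item The stabilizer of an $s$-simplex $\sigma$ fixes its vertices and equals $\Mod(S_\sigma)$. Here $S_\sigma$ is the complement of a neighbourhood of the arcs and the two boundary components. It is connected of genus $g-s$ and has $s+1$ new boundary components.
\end{itemize}
We also use two consequences of the transfer \cite[III.9--10]{Brown}. In characteristic zero, restriction to a subgroup of finite index is injective, and for a normal subgroup its image is the space of invariants.

\begin{prop}\label{fine}
The restriction map $H^k(\Mod(S))\to H^k(\Gamma^\circ(S))$ is an isomorphism if $g\ge2k^2+7k+2$.
\end{prop}

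\begin{proof}
\textbf{Step 1.} We find generators for $\Gamma/\Gamma^\circ(S)$, where $\Gamma=\Mod_g^b(\ell)$. Let $\partial_1,\dots,\partial_b$ be the boundary components. For $f\in\Gamma$ and $x,y\in H_1(S,\partial S;\Z/\ell)$, put $\beta_f(x,y)=\langle x,\var_fy\rangle$, using the perfect intersection pairing. Since $\var_{fh}=\var_f+f_*\var_h$, the map $f\mapsto\beta_f$ is a homomorphism on $\Gamma$ with kernel $\Gamma^\circ(S)$.

By duality $f$ acts trivially on $H_1(S,\partial S;\Z/\ell)$, so $\var_f$ takes values in the span of the $\partial_i$. In particular $\langle\var_fx,\var_fy\rangle=0$. Represent $x$ and $y$ by chains with disjoint endpoints. Their intersection number is preserved by $f$, and expanding this equality gives $\beta_f(x,y)=\beta_f(y,x)$. Thus $\beta_f$ is a symmetric bilinear form in the coordinates $x_i=\langle x,\partial_i\rangle$, $1\le i<b$.

A Dehn twist about a separating curve $\gamma$ lies in $\Gamma$, and its form is $\langle x,\gamma\rangle\langle y,\gamma\rangle$ up to a universal sign. The forms $x_iy_i$ and $(x_i+x_j)(y_i+y_j)$ span all symmetric forms. Hence $\Gamma/\Gamma^\circ(S)$ is abelian, and it is generated by the boundary twists and by elements $\tau_{ij}$, $1\le i<j<b$. Here $\tau_{ij}$ is the class of the twist about \emph{any} curve separating $\partial_i\cup\partial_j$ from the other boundary components.

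\medskip\noindent\textbf{Step 2.} We argue by induction on $k$, for all surfaces at once. The case $k=0$ is clear. By Shapiro's lemma,
\[H^k(\Gamma^\circ(S);\C)=\bigoplus_\lambda H^k(\Gamma;\C_\lambda),\]
where $\lambda$ runs over the characters of $\Gamma/\Gamma^\circ(S)$. By Theorem \ref{putman}, it suffices to show that $H^k(\Gamma;\C_\lambda)=0$ for $\lambda\ne1$.

If a central element of a group acts on $\C_\lambda$ by a scalar other than $1$, then all cohomology of that group with coefficients in $\C_\lambda$ vanishes. This settles the case where $\lambda$ is nontrivial on a boundary twist. We may therefore assume $\lambda(\tau_{ij})\ne1$ for some $i,j$.

Let $\Gamma$ act on the complex $\mathcal O$ of arcs from $\partial_i$ to $\partial_j$. Since $k\le g-2$, the spectral sequence of the action \cite[VII.7]{Brown} reduces us to proving
\[H^{k-s}(\Gamma_\sigma;\C_\lambda)=0\quad\text{for each $s$-simplex $\sigma$ with $0\le s\le k$},\]
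where $\Gamma_\sigma=\Gamma\cap\Mod(S_\sigma)$. Choose a curve $\gamma\subset S_\sigma$ that separates the new boundary components from the old ones. The twist $T_\gamma$ lies in $\Gamma_\sigma$ and represents $\tau_{ij}$, so $\lambda(T_\gamma)\ne1$.

If $s=0$, take $\gamma$ parallel to the single new boundary component. Then $T_\gamma$ is central in $\Gamma_\sigma$, and the cohomology vanishes.

If $s\ge1$, put $t=k-s$. Then $g-s\ge2t^2+7t+2$, so by induction $\Mod(S_\sigma)$ acts trivially on $H^t(\Gamma^\circ(S_\sigma);\C)$. The group $\Gamma^\circ(S_\sigma)$ is normal of finite index in $\Gamma_\sigma$, and $\lambda$ is trivial on it. Therefore
\[H^t(\Gamma_\sigma;\C_\lambda)=\big(H^t(\Gamma^\circ(S_\sigma);\C)\otimes\C_\lambda\big)^{\Gamma_\sigma}=0.\qedhere\]
\end{proof}

\begin{cor}\label{odd}
Let $g\ge41$ and $b\ge1$. If a subgroup $K\le\Mod_{g,\nu}^b$ contains the image of $\Gamma^\circ(\Sigma_g^{b+\nu})$, then $H^1(K)=H^3(K)=0$.
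\end{cor}

\begin{proof}
By Proposition \ref{fine} and the transfer, the preimage $K'$ of $K$ in $\Mod_g^{b+\nu}$ has the same cohomology as $\Mod_g^{b+\nu}$ in degrees at most $3$. This cohomology is stable, and the stable rational cohomology vanishes in odd degrees \cite{MW}. We obtain $K$ from $K'$ by dividing $\nu$ times by a central $\Z$. At each stage $K_1\to K_2$, the Gysin sequence $H^{j-2}(K_2)\to H^j(K_2)\to H^j(K_1)$ transfers the vanishing, first for $j=1$ and then for $j=3$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Now $\tS\to S$ is any connected regular cover with finite abelian deck group $A$. Replacing the punctures by boundary components leaves $\mathfrak g_A$ unchanged, and replaces $\Mod(S,A)$ by a group that surjects onto it. Inflation is injective on $H^1$, so we may assume $S=\Sigma_g^b$.

Choose $\ell\ge2$ divisible by $|A|$, so that the cover is classified by a map $\phi\colon H_1(S;\Z/\ell)\to A$. Put $\Gamma^\circ=\Gamma^\circ(S)$, and let $G^\circ$ be the corresponding group of diffeomorphisms. The lifts of any $f\in G^\circ$ commute with $A$. If a lift fixes the fibre over the initial point of an arc $\alpha$ with endpoints on $\partial S$, then it translates the fibre over the terminal point by $\phi(\var_f\alpha)$, which is trivial. So $G^\circ$ acts on $\tS$, commuting with $A$ and fixing $\partial\tS$ pointwise.

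Let $Y$ be the interior of $\tS$, and let $F_\nu\subset Y^\nu$ consist of the tuples with distinct images in $S$. As in Lemma \ref{orbit}, $F_\nu$ is a single orbit and $H_{G^\circ}^\bullet(F_\nu)=H^\bullet(K)$, where $K\le\Mod_{g,\nu}^b$ is the group of components of a stabilizer. Remove small discs around the $\nu$ points of $S$, and apply the previous paragraph to arcs from $\partial S$ to these discs. This shows that $K$ contains the image of $\Gamma^\circ(\Sigma_g^{b+\nu})$.

By Corollary \ref{odd}, $H^1_{G^\circ}(Y)=0$ and $H^3_{G^\circ}(F_2)=0$. The complement of $F_2$ in $Y^2$ consists of $|A|$ disjoint copies of $Y$, so \eqref{thom} gives $H^3_{G^\circ}(Y^2)=0$. Lemma \ref{edge} applies verbatim to $G^\circ$, and its surjectivity statement for $r=1,2$ yields
\[H^0(\Gamma^\circ;W)=0,\qquad H^1(\Gamma^\circ;W^{\otimes2})=0,\qquad\text{where }W=H^1(\tS;\R).\]

The submodule $V\subset W$ is the kernel of restriction to $\partial\tS$, so $\Gamma^\circ$ acts trivially on $W/V$. The quotient $W^{\otimes2}/V^{\otimes2}$ embeds in $((W/V)\otimes W)\oplus(W\otimes(W/V))$, which is a sum of copies of $W$ and so has no invariants. Hence $H^1(\Gamma^\circ;V^{\otimes2})$ injects into $H^1(\Gamma^\circ;W^{\otimes2})=0$.

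Finally, $\mathfrak g_A\cong(\operatorname{Sym}^2V)^A$ is a direct summand of the $\Gamma^\circ$-module $V^{\otimes2}$, so $H^1(\Gamma^\circ;\mathfrak g_A)=0$. Since $\Gamma^\circ$ has finite index in $\Mod(S,A)$, we conclude that $H^1(\Mod(S,A);\mathfrak g_A)=0$.\qed

\end{document}
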